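\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Cat}{\mathcal{C}}
\newcommand{\Dat}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\md}{\text{-}\mathrm{mod}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}

\begin{document}
\title{\textbf{\Large Davydov-Yetter cochains, words\\ and the bar resolution}}
\author{Claude}
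\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Gainutdinov, Haferkamp and Schweigert proved that the Davydov-Yetter complex of a tensor functor, with coefficients in its centralizer, is isomorphic to the complex of the comonad induced by the central monad. We give a short and self-contained proof. If cochains are composed like morphisms, the isomorphism is multiplication by an alternating word in the unit of the monad and the half-braiding. Each face of the bar resolution deletes one letter of this word, and the shortened words are the Davydov-Yetter cofaces. No intermediate complex is needed.
\end{abstract}

\noindent{\small\textit{Keywords:} Tensor categories, Davydov-Yetter cohomology, comonad cohomology, central monad.}

\tableofcontents

\section{Introduction}

A functor between tensor categories can carry many monoidal structures, and a given tensor product can admit many associators. To first order, the variation of these structures is measured by Davydov-Yetter (DY) cohomology~\cite{CY,Da,Y}. For fusion categories over $\mathbb{C}$ this cohomology is zero in positive degrees, which is Ocneanu rigidity~\cite[Sec.~7]{ENO}. Without semisimplicity it is often non-zero, and it is hard to compute from the definition, since the cochains are natural transformations in many variables.

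Gainutdinov, Haferkamp and Schweigert~\cite{GHS} made it accessible to homological algebra. For a tensor functor $F\colon\Cat\to\Dat$, they introduced a DY complex with coefficients $\X,\Y$ in the centralizer $\mathcal{Z}(F)$. These coefficients are modules over the central monad~\cite{DS,BV,Sh}
\[
Z(V)=\int^{M\in\Cat}F(M)^{\vee}\otimes V\otimes F(M),
\]
and the free-module construction defines a comonad $G$ on $Z\md$. Their main result, \cite[Thm.~3.11]{GHS}, is an isomorphism of complexes
\begin{equation}\label{eq:intro}
C^{\bullet}_{DY}(F,\X,\Y)\;\cong\;\Hom_{Z\md}\bigl(G^{\bullet+1}(\X),\Y\bigr).
\end{equation}
It underlies the description of DY cohomology by relative Ext groups in~\cite{FGS1}. That description was extended to more general targets $\Dat$ in~\cite[Sec.~3.2]{FGS2}, and applied to module categories in~\cite{FGSW}.

The proof in~\cite{GHS} connects the two sides of~\eqref{eq:intro} through two further complexes. Natural transformations are first rewritten as dinatural ones. The Fubini theorem for coends turns these into morphisms $Z^n(X)\to Y$, and Beck's nonhomogeneous complex~\cite{B} then leads to the bar resolution. The three kinds of terms in the differential have to be transported through each of the three steps. We are not aware of a published proof along other lines.

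Here we compare the two differentials by a single calculation. DY cochains can be composed, and the degrees add up. The unit $\eta$ of the monad is a cochain of degree $0$ and a half-braiding $\rho$ is a cochain of degree $1$. The isomorphism~\eqref{eq:intro}, read from right to left, is then
\[
\varphi\;\longmapsto\;\varphi\,\eta\rho\eta\cdots\rho\eta\qquad(\text{$n$ letters $\rho$ in degree $n$}).
\]
A face of the bar resolution is a counit $\varepsilon$ with a power of $G$ applied to it. It slides into the word until it meets the matching letter $\eta$, which it cancels because $\varepsilon\eta=\id$. For example, the three faces $G^3(\X)\to G^2(\X)$ turn $\eta\rho\eta\rho\eta$ into
\[
(\eta\rho\eta)\,\rho,\qquad \eta\,(\rho\rho)\,\eta,\qquad \rho\,(\eta\rho\eta).
\]
The half-braiding axiom says that $\rho\rho$ is $\rho$ evaluated on a tensor product. Hence these words are the three terms of the DY differential of $\eta\rho\eta$. The same calculation works in every degree. The map is bijective because $\rho\eta$ is the universal cochain that defines the coend. This proves Theorem~\ref{thm:main}, which is~\eqref{eq:intro} for any linear monoidal functor out of a rigid category for which $Z$ exists.

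Some ingredients come from earlier work. The description of $Z$ by a universal natural transformation is due to Brugui\`eres and Virelizier, and Lemma~\ref{lem:universal} is a version of their extended factorization property~\cite[Sec.~5]{BV}. We include its short proof. The composition of cochains is, up to sign, the formula for the Yoneda product found in~\cite{FGS1}, where it is obtained with the help of~\eqref{eq:intro}. Cofaces that put an identity into a word are familiar from the Amitsur complex~\cite{Am}. Our contribution is to write the isomorphism as a word and to derive its compatibility with all cofaces from the deletion rule~\eqref{eq:delete}.

Section~\ref{sec:monads} fixes the notation for monads. Section~\ref{sec:DY} contains the definitions, the theorem and its proof, which is given in full in Section~\ref{ssec:proof}. In Section~\ref{ssec:ocneanu} we use the same rules to write down the contraction behind Ocneanu rigidity.

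\section{Monads and the comonad complex}\label{sec:monads}

This section only recalls standard notions; see~\cite[Chap.~VI]{ML} and~\cite{BB}.

Let $(T,\mu,\eta)$ be a $k$-linear monad on a $k$-linear category $\Dat$. A \emph{$T$-module} is a pair $\A=(A,\beta_A)$ with $\beta_A\colon T(A)\to A$ such that $\beta_A\,T(\beta_A)=\beta_A\,\mu_A$ and $\beta_A\,\eta_A=\id_A$. A \emph{module map} $u\colon\A\to\B$ is a morphism $u\colon A\to B$ with $u\,\beta_A=\beta_B\,T(u)$. The associated comonad $G$ on $T\md$ and its counit are given by
\[
G(\A)=(T(A),\mu_A),\qquad G(u)=T(u),\qquad \varepsilon_{\A}=\beta_A\colon G(\A)\to\A .
\]
Naturality of $\eta$ and the unit axiom of a module read
\begin{equation}\label{eq:unit}
G(u)\,\eta_A=\eta_B\,u,\qquad \varepsilon_{\A}\,\eta_A=\id_A .
\end{equation}
The module $G(\A)$ is free, that is,
\begin{equation}\label{eq:free}
\Hom_{T\md}\bigl(G(\A),\B\bigr)\longrightarrow\Hom_{\Dat}(A,B),\qquad \varphi\longmapsto\varphi\,\eta_A,
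\end{equation}
is a bijection, with inverse $a\mapsto\beta_B\,T(a)$.

\begin{Definition}[Comonad complex]\label{def:comonad}
For $T$-modules $\X$ and $\Y$, the complex
\[
C^{\bullet}\bigl(\X,\Hom_{T\md}(?,\Y)\bigr)_G
\]
is obtained by applying $\Hom_{T\md}(?,\Y)$ to the bar resolution of $\X$. Its space of $n$-cochains is $\Hom_{T\md}(G^{n+1}(\X),\Y)$, for $n\geq0$, and its differential is
\[
\varphi\longmapsto\sum_{i=0}^{n+1}(-1)^i\,\varphi\,e_i,\qquad
e_i:=G^{n+1-i}\bigl(\varepsilon_{G^i(\X)}\bigr)\colon G^{n+2}(\X)\to G^{n+1}(\X).
\]
\end{Definition}

\section{The Davydov-Yetter complex and the bar resolution}\label{sec:DY}

\subsection{Conventions}\label{ssec:conventions}

Throughout, $k$ is a field, $\Cat$ and $\Dat$ are $k$-linear monoidal categories with bilinear tensor products, $\Cat$ is rigid, and $F\colon\Cat\to\Dat$ is a $k$-linear monoidal functor. This covers all tensor functors between tensor categories in the sense of~\cite{GHS}. As in that paper, coherence isomorphisms are suppressed, so the categories and the functor are treated as strict. The tensor unit is denoted by $I$, and we abbreviate $F(M)$ to $FM$.

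An object $P=FM$ has the dual $P^{\vee}=F(M^{\vee})$, with $\ev_P\colon P^{\vee}\otimes P\to I$ and $\coev_P\colon I\to P\otimes P^{\vee}$. We use the two usual bijections
\begin{align}
\Hom_{\Dat}(P^{\vee}\otimes V,W)&\cong\Hom_{\Dat}(V,P\otimes W),
& h&\mapsto(\id_P\otimes h)\circ(\coev_P\otimes\id_V),\label{eq:left}\\
\Hom_{\Dat}(V\otimes P,W)&\cong\Hom_{\Dat}(V,W\otimes P^{\vee}),
& h&\mapsto(h\otimes\id_{P^{\vee}})\circ(\id_V\otimes\coev_P).\label{eq:right}
\end{align}

\subsection{Cochains and their composition}\label{ssec:cochains}

For $V,W\in\Dat$ and $n\geq0$, let $C^n(V,W)$ be the vector space of families
\[
f_{M_1,\dots,M_n}\colon\; V\otimes FM_1\otimes\dots\otimes FM_n\longrightarrow FM_1\otimes\dots\otimes FM_n\otimes W
\]
that are natural in $M_1,\dots,M_n\in\Cat$. In particular, $C^0(V,W)=\Hom_{\Dat}(V,W)$. The \emph{composite} of $f\in C^p(U,V)$ and $g\in C^q(V,W)$ is the cochain $gf\in C^{p+q}(U,W)$ with components
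\[
(gf)_{M_1,\dots,M_{p+q}}:=\bigl(\id\otimes g_{M_{p+1},\dots,M_{p+q}}\bigr)\circ\bigl(f_{M_1,\dots,M_p}\otimes\id\bigr).
\]
This operation is bilinear and associative, it extends the composition of $\Dat$, and the identity morphisms are its units. Note that the first variables belong to the rightmost factor.

For $f\in C^n(V,W)$ and $1\leq i\leq n$, define $m_i(f)\in C^{n+1}(V,W)$ by
\[
m_i(f)_{M_1,\dots,M_{n+1}}:=f_{M_1,\dots,M_i\otimes M_{i+1},\dots,M_{n+1}} .
\]
In a composite, $m_i$ affects only the factor that carries the $i$th variable: if $f$ has degree~$p$, then
\begin{equation}\label{eq:merge}
m_i(gf)=g\,m_i(f)\quad\text{for } i\leq p,\qquad m_i(gf)=m_{i-p}(g)\,f\quad\text{for } i>p .
\end{equation}
In this notation, the definitions of~\cite[Sec.~3.2]{GHS} take the following form.

\begin{Definition}[Centralizer]
A \emph{half-braiding relative to $F$} on $X\in\Dat$ is a cochain $\rho^X\in C^1(X,X)$ with invertible components such that $m_1(\rho^X)=\rho^X\rho^X$. The pairs $\X=(X,\rho^X)$ are the objects of the \emph{centralizer} $\mathcal{Z}(F)$. Its morphisms are the $u\colon X\to Y$ with $u\,\rho^X=\rho^Yu$.
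\end{Definition}

\begin{Definition}[Davydov-Yetter complex]\label{def:DY}
For $\X,\Y\in\mathcal{Z}(F)$, the complex $C^{\bullet}_{DY}(F,\X,\Y)$ has the cochain spaces $C^n(X,Y)$ and the differential $\delta=\sum_{i=0}^{n+1}(-1)^i\delta_i$, where
\[
\delta_0(f)=f\rho^X,\qquad \delta_i(f)=m_i(f)\quad(1\leq i\leq n),\qquad \delta_{n+1}(f)=\rho^Yf .
\]
Its cohomology is denoted by $H^{\bullet}_{DY}(F,\X,\Y)$.
\end{Definition}

\subsection{The central monad}\label{ssec:central}

We say that \emph{$Z_F$ exists} if for every $V\in\Dat$ there is a coend
\[
Z(V)=Z_F(V)=\int^{M\in\Cat}(FM)^{\vee}\otimes V\otimes FM .
\]
Let $\iota_M(V)\colon(FM)^{\vee}\otimes V\otimes FM\to Z(V)$ be its universal dinatural transformation. The \emph{central monad} $(Z,\mu,\eta)$ is defined, for $a\colon V\to W$ and $M,N\in\Cat$, by
\begin{gather*}
Z(a)\circ\iota_M(V)=\iota_M(W)\circ(\id\otimes a\otimes\id),\qquad \eta_V=\iota_I(V),\\
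\mu_V\circ\iota_N(Z(V))\circ\bigl(\id\otimes\iota_M(V)\otimes\id\bigr)=\iota_{M\otimes N}(V).
\end{gather*}
An object $\X\in\mathcal{Z}(F)$ is regarded as a $Z$-module through the action $\beta_X$ with
\[
\beta_X\circ\iota_M(X)=(\ev_{FM}\otimes\id_X)\circ(\id\otimes\rho^X_M).
\]
These constructions are standard~\cite{DS,BV,Sh}; the axioms are checked in Remark~\ref{rem:axioms}.

The bijection~\eqref{eq:left} takes the dinaturality equation for a family $(FM)^{\vee}\otimes V\otimes FM\to W$ to the naturality equation for a family $V\otimes FM\to FM\otimes W$. Let $\partial=\partial_V\in C^1(V,Z(V))$ be the image of $\iota(V)$. The universal property of the coend then says that
\begin{equation}\label{eq:coend}
\Hom_{\Dat}(Z(V),W)\longrightarrow C^1(V,W),\qquad a\longmapsto a\,\partial,\qquad\text{is bijective.}
\end{equation}
Under~\eqref{eq:left}, the four defining equations above become
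\begin{equation}\label{eq:defs}
Z(a)\,\partial=\partial\,a,\qquad \eta_V=(\partial_V)_I,\qquad \mu\,\partial\partial=m_1(\partial),\qquad \beta_X\,\partial=\rho^X .
\end{equation}
Here and below we omit the object labels of $\partial,\eta,\mu,\rho$ when composability determines them.

Let $G=G_F$ be the comonad on $Z\md$ from Section~\ref{sec:monads}. We can now state the theorem, which is~\cite[Thm.~3.11]{GHS} when $\Cat$ and $\Dat$ are tensor categories.

\begin{Theorem}\label{thm:main}
Let $F\colon\Cat\to\Dat$ be as in Section~\ref{ssec:conventions}, and assume that $Z_F$ exists. For all $\X,\Y\in\mathcal{Z}(F)$ there is an isomorphism of cochain complexes
\[
\Phi\colon\; C^{\bullet}\bigl(\X,\Hom_{Z_F\md}(?,\Y)\bigr)_{G_F}\;\xrightarrow{\;\cong\;}\;C^{\bullet}_{DY}(F,\X,\Y).
\]
\end{Theorem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:proof}

We need two lemmas. The first one extends~\eqref{eq:coend} to all degrees.

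\begin{Lemma}\label{lem:universal}
For $V,W\in\Dat$ and $n\geq0$, the map $C^n(Z(V),W)\to C^{n+1}(V,W)$, $f\mapsto f\partial$, is bijective.
\end{Lemma}

\begin{proof}
Put $P=FM_1\otimes\dots\otimes FM_n$. For any $Q\in\Dat$, the map
\begin{align*}
\Hom_{\Dat}\bigl(Z(V)\otimes P,\,Q\bigr)&\longrightarrow\Nat\bigl(V\otimes F(?)\otimes P,\;F(?)\otimes Q\bigr),\\
h&\longmapsto(\id\otimes h)\circ(\partial_V\otimes\id_P),
\end{align*}
is bijective, since~\eqref{eq:right} identifies it with~\eqref{eq:coend} for the target $Q\otimes P^{\vee}$. Taking $Q=P\otimes W$, we see that every $g\in C^{n+1}(V,W)$ equals $f\partial$ for a unique family $f_{M_1,\dots,M_n}$. This family is natural. Indeed, given morphisms $M_j\to M_j'$, take $Q=FM_1'\otimes\dots\otimes FM_n'\otimes W$. The bijection sends the two sides of the naturality equation for $f$ to the two sides of the naturality equation for $g$ in its last $n$ variables, and the latter agree.
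\end{proof}

For any $Z$-module $\A$ we set $\rho^A:=\beta_A\,\partial\in C^1(A,A)$. By~\eqref{eq:defs}, this is the given half-braiding for $\X$ and $\Y$.

\begin{Lemma}\label{lem:rules}
Let $\A$ be a $Z$-module and $u\colon\A\to\B$ a module map. Then
\[
\mathrm{(a)}\;\; \rho^A\rho^A=m_1(\rho^A),\qquad
\mathrm{(b)}\;\; u\,\rho^A=\rho^Bu,\qquad
\mathrm{(c)}\;\; \rho^{G(\A)}\eta_A=\partial_A .
\]
\end{Lemma}

\begin{proof}
By~\eqref{eq:defs} and the axioms for modules and monads,
\begin{align*}
\rho^A\rho^A&=\beta_A\,Z(\beta_A)\,\partial\partial=\beta_A\,\mu\,\partial\partial=\beta_A\,m_1(\partial)=m_1(\rho^A),\\
u\,\rho^A&=u\,\beta_A\,\partial=\beta_B\,Z(u)\,\partial=\beta_B\,\partial\,u=\rho^Bu,\\
\rho^{G(\A)}\eta_A&=\mu_A\,\partial\,\eta_A=\mu_A\,Z(\eta_A)\,\partial=\partial .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the word
\[
w_n:=\eta(\rho\eta)^n\;\in\;C^n\bigl(X,Z^{n+1}(X)\bigr).
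\]
Read from the right, its letters are $\eta_X,\ \rho^{G(\X)},\ \eta_{Z(X)},\ \dots,\ \rho^{G^n(\X)},\ \eta_{Z^n(X)}$. For a module map $\varphi\colon G^{n+1}(\X)\to\Y$ we define
\[
\Phi(\varphi):=\varphi\,w_n .
\]
By Lemma~\ref{lem:rules}\,(c) we have $\Phi(\varphi)=(\varphi\eta)\,\partial\cdots\partial$, with $n$ factors $\partial$. So the linear map $\Phi$ is bijective, by~\eqref{eq:free} and $n$ applications of Lemma~\ref{lem:universal}.

It remains to compare the differentials. For a module map $u$, the first equation in~\eqref{eq:unit} and Lemma~\ref{lem:rules}\,(b) give $G(u)\,\eta\rho=\eta\rho\,u$. Hence $G^j(u)\,(\eta\rho)^j=(\eta\rho)^j\,u$ for all $j\geq0$. Let $0\leq i\leq n+1$, and apply this with $u=\varepsilon_{G^i(\X)}$ and $j=n+1-i$, so that $G^j(u)=e_i$. Since $w_{n+1}=(\eta\rho)^{n+1-i}\,\eta\,(\rho\eta)^i$ and $\varepsilon\eta=\id$, we obtain
\begin{equation}\label{eq:delete}
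e_i\,w_{n+1}=(\eta\rho)^{n+1-i}\;\varepsilon\,\eta\;(\rho\eta)^i=(\eta\rho)^{n+1-i}(\rho\eta)^i .
\end{equation}
Thus $e_i$ deletes one letter $\eta$. Composing with $\varphi$ and regrouping, we find
\[
\Phi(\varphi\,e_i)=
\begin{cases}
\varphi\,w_n\,\rho^X & \text{for } i=0,\\[2pt]
\varphi\,w_{n-i}\;\rho\rho\;w_{i-1}=m_i(\varphi\,w_n) & \text{for } 1\leq i\leq n,\\[2pt]
\varphi\,\rho\,w_n=\rho^Y\varphi\,w_n & \text{for } i=n+1 .
\end{cases}
\]
In the middle line, $w_{n-i}$ is the word for the module $G^i(\X)$, and we applied~\eqref{eq:merge} and Lemma~\ref{lem:rules}\,(a) to $w_n=w_{n-i}\,\rho\,w_{i-1}$, whose displayed letter $\rho$ carries the $i$th variable. The last line is Lemma~\ref{lem:rules}\,(b) for $\varphi$. By Definition~\ref{def:DY}, this says that $\Phi(\varphi\,e_i)=\delta_i(\Phi(\varphi))$ for every $i$. Taking the alternating sum completes the proof.
\end{proof}

\begin{Remark}
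The formula $\Phi(\varphi)=(\varphi\eta)\,\partial\cdots\partial$ shows that $\Phi$ is the same map as the composite of the three isomorphisms in~\cite{GHS}. The comparison of the differentials used only~\eqref{eq:unit} and the rules (a) and~(b). It therefore gives a cochain map for any left adjoint of the forgetful functor $\mathcal{Z}(F)\to\Dat$, without duals or coends. These are needed to construct the adjoint and to make the map bijective.
\end{Remark}

\begin{Remark}\label{rem:axioms}
The statement of Theorem~\ref{thm:main} presupposes that $Z$ is a monad and that $\X$ and $\Y$ are modules. For completeness, we derive this from Lemma~\ref{lem:universal}, whose proof used only~\eqref{eq:coend}. By that lemma, the equations~\eqref{eq:defs} define $Z(a)$, $\mu$ and $\beta_X$ uniquely, and an identity between morphisms out of $Z^r(V)$ can be tested by composing with $r$ factors $\partial$. Functoriality of $Z$ and naturality of $\mu$ and $\eta$ then follow from $Z(a)\partial=\partial a$. Next,
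\[
\mu\,Z(\mu)\,\partial\partial\partial=m_1m_1(\partial)=m_2m_1(\partial)=\mu\,\mu\,\partial\partial\partial ,
\]
because both middle terms have the components $(\partial_V)_{L\otimes M\otimes N}$. Setting either variable in $\mu\,\partial\partial=m_1(\partial)$ equal to $I$ gives the two unit axioms. Finally,
\[
\beta_X\,Z(\beta_X)\,\partial\partial=\rho^X\rho^X=m_1(\rho^X)=\beta_X\,\mu\,\partial\partial ,
\]
and $\beta_X\eta_X=\rho^X_I$ is an invertible idempotent, hence the identity.
\end{Remark}

\subsection{A contraction and Ocneanu rigidity}\label{ssec:ocneanu}

A module $\X$ is called \emph{$G$-projective} if there is a module map $s\colon\X\to G(\X)$ with $\varepsilon_{\X}\,s=\id_X$. The comonad cohomology of such a module vanishes in positive degrees~\cite{BB}. On the DY side, the contraction has a simple form.

\begin{Proposition}\label{prop:contraction}
Let $\X,\Y\in\mathcal{Z}(F)$, and let $s$ be as above. Define $h\colon C^{n+1}(X,Y)\to C^n(X,Y)$ by $h(f\partial):=fs$, using Lemma~\ref{lem:universal}. Then $h\delta+\delta h=\id$ in positive degrees. In particular, $H^n_{DY}(F,\X,\Y)=0$ for all $n>0$.
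\end{Proposition}

\begin{proof}
Let $f\in C^n(Z(X),Y)$. Since $\rho^X=\varepsilon_{\X}\partial$, we have $h\delta_0(f\partial)=f\partial\,\varepsilon_{\X}s=f\partial$. Lemma~\ref{lem:rules} gives $m_1(\partial)=\rho\rho\eta=\rho\,\partial$. Together with~\eqref{eq:merge}, this shows that $\delta_{i+1}(f\partial)=\delta_i(f)\,\partial$ for $0\leq i\leq n+1$, where $\delta_i(f)$ is formed with $\rho^{G(\X)}$ and $\rho^Y$. As $s$ is a module map, $h\delta_{i+1}(f\partial)=\delta_i(f)\,s=\delta_i(fs)$. Summing with signs yields $h\delta(f\partial)=f\partial-\delta h(f\partial)$.
\end{proof}

The counit $\varepsilon_{\X}$ is an epimorphism by~\eqref{eq:unit}, so Proposition~\ref{prop:contraction} applies to all coefficients whenever $Z\md$ is semisimple. For tensor functors between fusion categories over an algebraically closed field of characteristic~$0$, semisimplicity is shown in~\cite[Sec.~3.5]{GHS}, and one recovers Ocneanu rigidity with coefficients. We have not simplified that semisimplicity result, and it plays no role in the proof of Theorem~\ref{thm:main}.

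\end{document}
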